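\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\FLA}{\mathrm{FLA}}
\newcommand{\FLH}{\mathrm{FLH}}
\newcommand{\FLE}{\mathrm{FLE}}
\newcommand{\FA}{\mathrm{FAM}}
\newcommand{\FE}{\mathrm{FEM}}
\newcommand{\N}{\mathbb{N}^0}
\newcommand{\Pres}{\mathcal{P}}
\newcommand{\ann}{\mathbf{r}}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}

\title{Coherency, free ample monoids and free Ehresmann monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20M05, 20M30}

\begin{document}

\begin{abstract}
Right coherency of a monoid $S$ asks that finite presentability of right $S$-acts be inherited by finitely generated subacts. Gould and Hartmann established this property for free left ample monoids. For free left Ehresmann and free left $h$-Ehresmann monoids, a weak form of it was recently obtained by Gould and Johnson and by Heath, respectively.

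We prove that a monoid is right coherent whenever each of its finite subsets can be generated from a finite inverse submonoid and a finite prefix code over that submonoid, in a suitable sense. This contains the theorem of Gould and Hartmann, and shows that free left Ehresmann and free left $h$-Ehresmann monoids of every rank are right coherent.

We also show that over free ample and free Ehresmann monoids, finitely generated subacts of finitely presented \emph{graded} acts are finitely presented, and that in rank one all five kinds of free monoid are both left and right coherent. Left and right coherency are thereby decided for all five families in every rank.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $S$ be a monoid. By an \emph{$S$-act} we mean a set on which $S$ acts unitally from the right. One calls $S$ \emph{right coherent} when finite presentability always passes from an $S$-act to its finitely generated subacts, and \emph{weakly right coherent} when this is true at least for the act $S$, whose subacts are the right ideals. There are dual left-handed notions, and the side is omitted when both hold. For rings the analogues of the weak and the full condition coincide, but for monoids they do not. It is the full condition that governs the existence of a model companion for the theory of $S$-acts \cite{wheeler,gould87}.

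Groups, semilattices and free commutative monoids are coherent \cite{gould92}, and so are free monoids \cite{ghr}. The main theorem of Gould and Hartmann \cite{gh} states that the free left ample monoid $\FLA(\Omega)$ is right coherent for every set $\Omega$. They also found that for $|\Omega|\geq 2$ it is not left coherent, and that the free ample monoid $\FA(\Omega)$ is then coherent on neither side. Later work has turned to larger varieties, in which idempotents can no longer be moved to one end of a product. Gould and Johnson \cite{gj} extended the negative results to the free left Ehresmann monoid $\FLE(\Omega)$ and the free Ehresmann monoid $\FE(\Omega)$, again for $|\Omega|\geq 2$, and proved that $\FLE(\Omega)$ is weakly coherent. Heath \cite[Corollary 5.7]{heath} proved weak coherency of the free left $h$-Ehresmann monoid $\FLH(\Omega)$. To our knowledge, right coherency of $\FLE(\Omega)$ and $\FLH(\Omega)$ has remained undecided, as have the rank one cases excluded from the negative results.

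We settle all of these cases. The main result, Theorem~\ref{thm:main}, is a sufficient condition for right coherency of an arbitrary monoid. It applies to $\FLA(\Omega)$, $\FLH(\Omega)$ and $\FLE(\Omega)$ for every $\Omega$, and also to some monoids that are not free. The condition cannot apply to $\FA(\Omega)$ and $\FE(\Omega)$ in general, but its proof shows that their graded acts behave as acts over a coherent monoid would. In particular $\FE(\Omega)$ is weakly coherent. With further arguments we show that all five monoids are coherent, on both sides, when $|\Omega|=1$.

In place of the analysis of irreducible sequences in \cite{gh}, we present an act by a partial multiplication table, a device going back to Evans \cite{evans}. After tensoring over an inverse submonoid, rewriting by this table becomes deterministic. The essential external input is the theorem of Bulman-Fleming and McDowell \cite{bm} that inverse monoids are absolutely flat. The use of flatness over a small subobject is suggested by ring theory, where it yields coherency of amalgamated products and tensor algebras; see \cite{choo,aberg,minamoto}.

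Section~\ref{sec:prelims} collects what we need on presentations, tensor products and the five free monoids. The general theorem is proved in Section~\ref{sec:codes} and applied to the one-sided monoids in Section~\ref{sec:left}. Section~\ref{sec:graded} treats graded acts, and Section~\ref{sec:mono} the monoids of rank one. In Section~\ref{sec:negative} we combine our results with the negative ones to obtain the full classification, Theorem~\ref{thm:final}.

\section{Preliminaries}\label{sec:prelims}

Acts may be empty, and submonoids contain the identity of the ambient monoid. We use without comment the fact that a finitely presented act has a finite presentation on each of its finite generating sets. For an element $a$ of an $S$-act we put
\[
\ann(a)=\{(u,v)\in S\times S: au=av\}.
\]
Thus $aS$ is finitely presented exactly when the right congruence $\ann(a)$ is finitely generated.

Let $G\subseteq S$. A presentation of an $S$-act $A$ is \emph{short over $G$} if it is finite, its generators form a subset $P$ of $A$, and each relation has the form $p\cdot g=q$ with $p,q\in P$ and $g\in G$. Its \emph{graph} has vertex set $P\times S$, with an undirected edge joining $(p,gt)$ to $(q,t)$ for each relation $p\cdot g=q$ and each $t\in S$. We have $ps=p's'$ in $A$ if and only if $(p,s)$ and $(p',s')$ are joined by a path.

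\begin{Lem}\label{lem:short}
Let $Q$ be a finite subset of a finitely presented $S$-act $A$. There is a finite set $Y\subseteq S$ such that, whenever the submonoid generated by $G\subseteq S$ contains $Y$, the act $A$ has a short presentation over $G$ whose generators include $Q$.
\end{Lem}

\begin{proof}
Take a finite presentation on a finite subset of $A$ containing $Q$, and let $Y$ consist of the elements of $S$ occurring in its relations. Write each side of each relation as $pg_1\cdots g_m$ with $g_i\in G$. Adjoin the elements $p_i=pg_1\cdots g_i$ of $A$ to the generating set, with relations $p_{i-1}\cdot g_i=p_i$, where $p_0=p$. These relations hold in $A$ and express the new generators in terms of the old. They also imply the old relations, since both sides of an old relation lead to the same element of $A$.
\end{proof}

If $M$ is a right and $N$ a left act over a monoid $E$, then $M\otimes_E N$ is the quotient of $M\times N$ by the equivalence generated by the pairs $((me,n),(m,en))$; see \cite[Chapter 8]{howie}. Tensor products of biacts are associative, and $-\otimes_E N$, being a left adjoint, preserves pushouts. The pushout arguments below are of a kind familiar from the theory of amalgams \cite{renshaw}.

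\begin{Lem}\label{lem:flat}
Let $E$ be an inverse monoid, let $M_1,M_2$ be subacts of a right $E$-act $M$, and let $N_1$ be a subact of a left $E$-act $N$. Then
\begin{itemize}
\item[\rm(F1)] the natural map $M_1\otimes N_1\to M\otimes N$ is injective.
\end{itemize}
Regarding all such maps as inclusions, we have
\begin{itemize}
\item[\rm(F2)] $(M_1\otimes N)\cap(M_2\otimes N)=(M_1\cap M_2)\otimes N$;
\item[\rm(F3)] $(M_1\otimes N)\cap(M\otimes N_1)=M_1\otimes N_1$.
\end{itemize}
\end{Lem}

\begin{proof}
By \cite{bm}, tensoring with any left or right act over an inverse monoid preserves embeddings. Applying this on each side in turn gives (F1).

The act $M_1\cup M_2$ is the pushout of $M_1$ and $M_2$ over $M_1\cap M_2$. Hence $(M_1\cup M_2)\otimes N$ consists of the sets $M_1\otimes N$ and $M_2\otimes N$ glued along their common subset $(M_1\cap M_2)\otimes N$. It embeds in $M\otimes N$, and (F2) follows.

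Let $\widehat M$ consist of two copies of $M$ glued along $M_1$. For any left act $L$, the set $\widehat M\otimes L$ consists of two copies of $M\otimes L$ glued along $M_1\otimes L$. So an element of $M\otimes L$ lies in $M_1\otimes L$ precisely when its two images in $\widehat M\otimes L$ agree. If $\xi\in M\otimes N_1$ lies in $M_1\otimes N$, its images agree in $\widehat M\otimes N$, and therefore in $\widehat M\otimes N_1$ by (F1). Thus $\xi\in M_1\otimes N_1$. The other inclusion in (F3) is clear.
\end{proof}

Let $\Omega$ be a non-empty set. A \emph{tree} will mean a finite tree with directed edges labelled from $\Omega$, together with a \emph{start} and an \emph{end} vertex, such that there is a directed path from the start to the end. This path is the \emph{trunk}, and we denote its vertices by $v_0,\ldots,v_n$. In a \emph{left tree} every vertex can be reached from the start by a directed path. Trees are multiplied by gluing the end of the first to the start of the second. We obtain $\Gamma^+$ from $\Gamma$ by moving the end to the start, and $\Gamma^*$ by moving the start to the end. A letter $x\in\Omega$ is identified with the tree consisting of one trunk edge labelled $x$.

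A \emph{morphism} of trees is a map of labelled directed graphs preserving start and end; it necessarily preserves every $v_i$. Two trees have isomorphic minimal retracts exactly when there are morphisms between them in both directions, and we then call them \emph{equivalent}. Kambites \cite{kambites1,kambites2} showed that the equivalence classes of trees form the free Ehresmann monoid $\FE(\Omega)$, and those of left trees form the free left Ehresmann monoid $\FLE(\Omega)$. These are also the free adequate and free left adequate monoids.

The free ample monoid $\FA(\Omega)$ consists of the pairs $(L,w)$, where $L$ is a finite prefix closed set of reduced words in the free group on $\Omega$ and $w\in L\cap\Omega^*$. The product is
\begin{equation}\label{eq:product}
(L,w)(K,u)=(L\cup wK,wu).
\end{equation}
The pairs with $L\subseteq\Omega^*$ form $\FLA(\Omega)$; see \cite{fgg,gh}. We write $\epsilon$ for the empty word. Recording the group elements read along paths from the start of a tree, together with the label of its trunk, gives surjective morphisms $\FE(\Omega)\to\FA(\Omega)$ and $\FLE(\Omega)\to\FLA(\Omega)$. Reversing all edges and interchanging start and end induces anti-automorphisms of $\FE(\Omega)$ and $\FA(\Omega)$.

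The free left $h$-Ehresmann monoid $\FLH(\Omega)$ is the largest quotient of the unary monoid $\FLE(\Omega)$ satisfying
\begin{equation}\label{eq:h}
(st^+u)^+=(su)^+(st)^+.
\end{equation}
It is described in \cite{fountain,heath}. We derive the form of the description that we shall use. For a left tree $\Gamma$, let $L_i(\Gamma)$ be the set of labels of directed paths beginning at $v_i$.

\begin{Lem}\label{lem:h}
Two left trees represent the same element of $\FLH(\Omega)$ if and only if they have the same trunk label and the same sets $L_i$.
\end{Lem}

\begin{proof}
Equivalent left trees have the same data. If $\Gamma$ has trunk label $x_1\cdots x_n$, then
\[
L_i(\Gamma\Delta)=L_i(\Gamma)\cup x_{i+1}\cdots x_nL_0(\Delta)\quad(i\leq n),\qquad L_{n+j}(\Gamma\Delta)=L_j(\Delta)\quad(j\geq1),
\]
and $L_0(\Gamma^+)=L_0(\Gamma)$. So equality of the data is a unary monoid congruence on $\FLE(\Omega)$, and the quotient satisfies \eqref{eq:h}. This proves necessity.

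Conversely, $\Gamma$ is equivalent to $f_0x_1f_1\cdots x_nf_n$, where $f_i$ is the subtree reachable from $v_i$, with start and end at $v_i$. A left tree $f$ with empty trunk is a product of trees $(xf')^+$, where $f'$ is smaller and has empty trunk. Induction, using \eqref{eq:h} and $(xw^+)^+=(xw)^+$, gives $f=\prod_{w\in L_0(f)}w^+$ in $\FLH(\Omega)$. Hence $L_i(\Gamma)$ determines the image of $f_i$.
\end{proof}

Let $S$ be any of the five monoids. The number $|s|$ of trunk edges is the \emph{length} of $s\in S$, and $|st|=|s|+|t|$. The elements of length $0$ are the idempotents. They commute, and together with $\Omega$ they generate $S$ as a monoid.

For finite $X\subseteq\Omega$ and $D\in\N$, the \emph{$(X,D)$-ball} at a vertex $v$ is the subtree formed by the paths from $v$, directions being ignored, that have at most $D$ edges and all labels in $X$. A morphism of trees carries the $(X,D)$-ball at $v_i$ into the $(X,D)$-ball at $v_i$.

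Let $E_{X,D}$ be the set of idempotents of $S$ represented by a tree (a left tree, in the one-sided cases) that equals its $(X,D)$-ball at the start. This is a submonoid and a semilattice. It is finite, by induction on $D$: the class of such a tree is determined by the \emph{set} of triples giving the label and direction of an edge at the start, and the class of the subtree beyond that edge. Every finite subset of $S$ lies in the submonoid generated by $E_{X,D}\cup X$ for some $X$ and $D$.

\section{Codes: analysis of presentations}\label{sec:codes}

In this section $S$ is an arbitrary monoid.

\begin{Def}
Let $F$ be an inverse submonoid of $S$. An \emph{$F$-code} is a subset $B$ of $S$ such that $BF\subseteq B$ and the map
\[
B\otimes_F S\to S,\qquad b\otimes s\mapsto bs,
\]
is injective. A \emph{system of codes} consists of a set $I$, a map $i\mapsto i'$ from $I$ to itself, inverse submonoids $E_i$ of $S$, and $E_{i'}$-codes $B_i$ with $E_iB_i\subseteq B_i$, for $i\in I$.
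\end{Def}

When $S$ is a free monoid and $F$ is trivial, an $F$-code is just a prefix code. Except in Section~\ref{sec:graded}, we shall only need $|I|=1$.

Fix a system of codes and an $S$-act $A$. Given a family $C=(C_i)_{i\in I}$ of subsets of $A$ with $C_iE_i\subseteq C_i$, let $\Pres(C)$ be the $S$-act with generators $[c]_i$, for $i\in I$ and $c\in C_i$, and relations
\begin{itemize}
\item[(T1)] $[c]_i\cdot e=[ce]_i$ for $e\in E_i$;
\item[(T2)] $[c]_i\cdot b=[cb]_{i'}$ for those $b\in B_i$ such that $cb\in C_{i'}$.
\end{itemize}
The assignment $[c]_i\mapsto c$ gives a \emph{natural morphism} $\Pres(C)\to A$. The relations (T1) alone define the disjoint union
\[
V(C)=\bigsqcup_{i\in I}C_i\otimes_{E_i}S.
\]
The point of the definition of a code is that (T2) can be applied to an element of $V(C)$, from left to right, with at most one outcome.

\begin{Lem}\label{lem:delta}
The rule
\[
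\delta(c\otimes bs)=cb\otimes s\in C_{i'}\otimes_{E_{i'}}S\qquad(c\in C_i,\ b\in B_i,\ cb\in C_{i'},\ s\in S)
\]
defines a partial map $\delta$ on $V(C)$. Elements $\xi,\eta\in V(C)$ have the same image in $\Pres(C)$ if and only if $\delta^m(\xi)$ and $\delta^n(\eta)$ are defined and equal for some $m,n\in\N$.
\end{Lem}

\begin{proof}
Let $R_i$ be the inverse image of $C_{i'}$ under the $E_{i'}$-morphism $C_i\otimes_{E_i}B_i\to A$ given by $c\otimes b\mapsto cb$. It is an $E_{i'}$-subact. Consider the maps
\begin{equation}\label{eq:chain}
R_i\otimes_{E_{i'}}S\longrightarrow (C_i\otimes_{E_i}B_i)\otimes_{E_{i'}}S\longrightarrow C_i\otimes_{E_i}B_iS\longrightarrow C_i\otimes_{E_i}S.
\end{equation}
The first and last are injective by (F1). The middle one is bijective, because $B_i\otimes_{E_{i'}}S\to B_iS$ is an isomorphism of left $E_i$-acts. On the image of \eqref{eq:chain}, the map $\delta$ is the inverse of \eqref{eq:chain} followed by the map $R_i\otimes_{E_{i'}} S\to C_{i'}\otimes_{E_{i'}} S$ induced by $c\otimes b\mapsto cb$. So $\delta$ is well defined.

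The kernel of $V(C)\to\Pres(C)$ is the equivalence generated by the right multiples of the relations (T2), that is, by the pairs $(\xi,\delta(\xi))$. The relation in the statement contains these pairs, is contained in the kernel, and is reflexive and symmetric. It is also transitive: if $\delta^m(\xi)=\delta^n(\eta)$ and $\delta^k(\eta)=\delta^l(\zeta)$ with, say, $n\leq k$, then $\delta^{m+k-n}(\xi)=\delta^l(\zeta)$.
\end{proof}

A short presentation of $A$ is \emph{adapted} to the system of codes if its generating set is a disjoint union $P=\bigsqcup_{i\in I}P_i$, and each relation $p\cdot g=q$ with $p\in P_i$ satisfies either $g\in E_i$ and $q\in P_i$, or $g\in B_i$ and $q\in P_{i'}$.

\begin{Prop}\label{prop:core}
Suppose that $A$ has an adapted short presentation, and that the subact $A'$ is generated by a subset of $P$. Put $C_i=P_iE_i$ and $C_i'=C_i\cap A'$. Then the natural morphism $\Pres(C')\to A'$ is an isomorphism.
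\end{Prop}

\begin{proof}
Since the presentation is adapted, sending $p\in P_i$ to $[p]_i$ defines a morphism $A\to\Pres(C)$. It is onto by (T1), and following it by the natural morphism gives the identity of $A$. Hence $\Pres(C)\to A$ is an isomorphism. The image of $\Pres(C')$ in $A$ is $A'$, so it remains to prove that $\Pres(C')\to\Pres(C)$ is injective.

By (F1) we may regard $V(C')$ as a subset of $V(C)$. Let $R_i,\delta$ and $R_i',\delta'$ be the objects attached to $C$ and to $C'$ in Lemma~\ref{lem:delta} and its proof. Clearly $\delta$ extends $\delta'$. If $c\in C_i'$ and $cb\in C_{i'}$, then $cb\in C'_{i'}$, since $A'$ is a subact. Consequently
\[
R_i'=R_i\cap(C_i'\otimes B_i)
\]
inside $C_i\otimes B_i$.

Suppose that $\xi\in C_i'\otimes S$ lies in the domain of $\delta$. Then $\xi\in C_i\otimes B_iS$, so $\xi\in C_i'\otimes B_iS$ by (F3). Making the identifications in \eqref{eq:chain} and using (F2), we obtain
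\[
\xi\in\big((C_i'\otimes B_i)\otimes S\big)\cap(R_i\otimes S)=R_i'\otimes S.
\]
So $\xi$ lies in the domain of $\delta'$. Thus $\delta'$ is exactly the restriction of $\delta$ to $V(C')$, and the iterates of an element of $V(C')$ under $\delta$ are its iterates under $\delta'$. By Lemma~\ref{lem:delta}, elements of $V(C')$ that are identified in $\Pres(C)$ are already identified in $\Pres(C')$.
\end{proof}

Our main result now follows.

\begin{Thm}\label{thm:main}
Let $S$ be a monoid. Suppose that every finite subset of $S$ lies in the submonoid generated by $E\cup B$, for some finite inverse submonoid $E$ and some finite $E$-code $B$ with $EB\subseteq B$. Then $S$ is right coherent.
\end{Thm}

\begin{proof}
Let $A'$ be a finitely generated subact of a finitely presented act $A$. By Lemma~\ref{lem:short} we can choose $E$ and $B$ so that $A$ has a short presentation over $E\cup B$ whose generating set $P$ includes generators of $A'$. This presentation is adapted to the system $(E,B)$ with one index. Since $PE$, $E$ and $B$ are finite, Proposition~\ref{prop:core} gives a finite presentation of $A'$.
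\end{proof}

\section{The free left Ehresmann monoid and right coherency}\label{sec:left}

We shall recognise codes by splitting a product canonically into a head and a tail.

\begin{Lem}\label{lem:split}
Let $E,F$ be inverse submonoids of a monoid $S$, let $X\subseteq S$, and let $\alpha,\omega\colon EXS\to S$ be maps. Suppose that for all $e\in E$, $x\in X$ and $s\in S$ there exist $g,h\in F$ with
\[
exh=ex,\qquad ghs=hs,\qquad exg=\alpha(exs),\qquad hs=\omega(exs).
\]
Then $EXF$ is an $F$-code.
\end{Lem}

\begin{proof}
Every element of $EXF\otimes_FS$ has the form $ex\otimes s$, and
\[
ex\otimes s=exh\otimes s=ex\otimes ghs=exg\otimes hs=\alpha(exs)\otimes\omega(exs).
\]
It is therefore determined by its image $exs$.
\end{proof}

For $L\subseteq\Omega^*$ and $x\in\Omega$, write $L_x=\{u\in\Omega^*:xu\in L\}$.

\begin{Lem}\label{lem:leftcode}
Let $S$ be $\FLA(\Omega)$, $\FLH(\Omega)$ or $\FLE(\Omega)$, and let $E=E_{X,D}$. Then $EXE$ is an $E$-code.
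\end{Lem}

\begin{proof}
For $t\in EXS$, choose a left tree representing $t$, and let $\alpha(t)$ be represented by its $(X,D+1)$-ball at $v_0$, with start $v_0$ and end $v_1$. This does not depend on the choice of tree. In $\FLE(\Omega)$ the reason is that morphisms restrict to balls. In $\FLH(\Omega)$, the sets $L_0$ and $L_1$ of the ball consist of the words over $X$ in the original sets $L_0$ and $L_1$ of length at most $D+1$ and $D$, respectively, so Lemma~\ref{lem:h} applies. In $\FLA(\Omega)$ we need only the statement about $L_0$.

Let $t=exs$ with $e\in E$ and $x\in X$. Let $g\in E$ be the idempotent given by the $(X,D)$-ball at the start of a left tree for $s$. Then $gs=s$, so $ghs=hs$ for every idempotent $h$. Represent $e$ by a tree equal to its own $(X,D)$-ball at the start. Computing $\alpha(t)$ in the product of the trees for $e$, $x$ and $s$ gives $\alpha(t)=exg$.

In $\FLE(\Omega)$ and $\FLH(\Omega)$, let $\omega(t)$ be represented by the subtree reachable from $v_1$, with start $v_1$ and the same end. This is well defined, in the first case since morphisms preserve $v_1$ and directed paths, and in the second by Lemma~\ref{lem:h}. We have $\omega(exs)=s$, and take $h=1$.

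In $\FLA(\Omega)$, put $\omega(T,xw)=(T_x,w)$. If $e=(L,\epsilon)$ and $s=(K,w)$, then $t=(L\cup xK,xw)$. The element $h=(L_x\cup\{\epsilon\},\epsilon)$ of $E$ satisfies $exh=ex$ and $hs=(L_x\cup K,w)=\omega(t)$.

In each case Lemma~\ref{lem:split} applies with $F=E$.
\end{proof}

\begin{Thm}\label{thm:left}
For every set $\Omega$, the monoids $\FLE(\Omega)$, $\FLH(\Omega)$ and $\FLA(\Omega)$ are right coherent.
\end{Thm}

\begin{proof}
With $E=E_{X,D}$, the code $B=EXE$ is finite, contains $X$ and satisfies $EB\subseteq B$. Now apply Theorem~\ref{thm:main}.
\end{proof}

The case of $\FLA(\Omega)$ is the theorem of \cite{gh}. Here is an application in which the sets in \eqref{eq:product} are infinite. For finite $\Omega$, let $\mathcal S^{\rm reg}(\Omega)$ be the monoid of all pairs $(L,w)$, with $L\subseteq\Omega^*$ a regular language and $w\in\Omega^*$, under the product \eqref{eq:product}. It is a submonoid of the semidirect product $\mathcal S(\Omega^*)$ of \cite{gj}, in which all languages are allowed. In this monoid we identify $x\in\Omega$ with $(\emptyset,x)$.

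\begin{Cor}\label{cor:reg}
The monoid $\mathcal S^{\rm reg}(\Omega)$ is right coherent.
\end{Cor}

\begin{proof}
A regular language has finitely many left quotients. So any finitely many regular languages lie in a finite family $\mathcal L$ of regular languages that contains $\emptyset$ and is closed under unions and the maps $L\mapsto L_x$. Put $E=\{(L,\epsilon):L\in\mathcal L\}$. By Theorem~\ref{thm:main} it suffices to show that $E\Omega E$ is an $E$-code.

For $t=(T,xw)$, let $U$ be the largest member of $\mathcal L$ contained in $T_x$, and put
\[
\alpha(t)=\big((T\setminus x\Omega^*)\cup xU,x\big),\qquad \omega(t)=(T_x,w).
\]
If $t=(L,\epsilon)x(K,w)$ with $L\in\mathcal L$, then $T\setminus x\Omega^*=L\setminus x\Omega^*$, $T_x=L_x\cup K$ and $L_x\subseteq U$. Hence $g=(U,\epsilon)$ and $h=(L_x,\epsilon)$ satisfy the conditions of Lemma~\ref{lem:split}.
\end{proof}

\section{Coherency and gradings}\label{sec:graded}

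In this section $S$ is $\FA(\Omega)$ or $\FE(\Omega)$. The analogue of Lemma~\ref{lem:leftcode} holds if the radius is allowed to grow.

\begin{Lem}\label{lem:twocode}
Let $E=E_{X,D}$ and $F=E_{X,D+1}$. Then $EXF$ is an $F$-code.
\end{Lem}

\begin{proof}
We use Lemma~\ref{lem:split}. Let $t=exs$ with $e\in E$ and $x\in X$, and put $h=(ex)^*$. Then $h\in F$ and $exh=ex$.

In $\FE(\Omega)$, obtain $\omega(t)$ from a tree for $t$ by moving the start to $v_1$. Let $\alpha(t)$ be the $(X,D+1)$-ball at $v_1$, with start $v_0$ and end $v_1$. Both are well defined, since morphisms preserve $v_1$ and restrict to balls. Let $g\in F$ be the $(X,D+1)$-ball at the start of a tree for $s$, so that $gs=s$. Represent $e$ by a tree equal to its own $(X,D)$-ball at the start. In the product of the trees for $e$, $x$ and $s$, the ball at $v_1$ contains the whole of the first two factors. Hence $\alpha(t)=exg$, and clearly $\omega(t)=hs$.

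In $\FA(\Omega)$, let $W$ be the set of reduced words over $X\cup X^{-1}$ of length at most $D+1$, and put
\[
\alpha(T,xw)=(T\cap xW,x),\qquad\omega(T,xw)=(x^{-1}T,w).
\]
If $e=(L,\epsilon)$ and $s=(K,w)$, then $T=L\cup xK$, $L\subseteq xW$ and $h=(x^{-1}L\cup\{\epsilon\},\epsilon)$. With $g=(K\cap W,\epsilon)$ we again have $gs=s$, $\alpha(t)=exg$ and $\omega(t)=hs$.
\end{proof}

An $S$-act $A$ is \emph{graded} if there is a map $\deg\colon A\to\mathbb Z$ with $\deg(as)=\deg(a)+|s|$ for all $a\in A$ and $s\in S$.

\begin{Thm}\label{thm:graded}
Let $S$ be $\FA(\Omega)$ or $\FE(\Omega)$, for any set $\Omega$. If $A$ is a finitely presented graded $S$-act, then each finitely generated subact $A'$ of $A$ is finitely presented.
\end{Thm}

\begin{proof}
Choose a short presentation of $A$ over some $E_{X,D}\cup X$, with generating set $P$ including generators of $A'$. After adding a constant to $\deg$, we may assume that the degrees of the elements of $P$ lie in $I=\{0,\ldots,n\}$. Let $P_i$ be the set of generators of degree $i$, and let $E_i=E_{X,D+i}$. For $i<n$ put $i'=i+1$ and $B_i=E_iXE_{i+1}$; put $n'=n$ and $B_n=\emptyset$. By Lemma~\ref{lem:twocode} this is a system of codes, and the presentation is adapted to it. All the sets involved are finite, so Proposition~\ref{prop:core} gives a finite presentation of $A'$.
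\end{proof}

Taking $A=S$ and using the anti-automorphism, we obtain the following.

\begin{Cor}\label{cor:weak}
The monoids $\FE(\Omega)$ and $\FA(\Omega)$ are weakly coherent.
\end{Cor}

\section{The monoids of rank one}\label{sec:mono}

Throughout this section $\Omega=\{x\}$. We begin with $S=\FA(\Omega)$. Identifying the free group with $\mathbb Z$, the elements of $S$ are the pairs $([k,l],n)$ with $k\leq0\leq n\leq l$. For $i,j\in\N$ put
\[
e_i=([0,i],0),\qquad z_j=([-j,0],0).
\]
Every element of $S$ has the form $x^ne_iz_j$, and
\begin{equation}\label{eq:rules}
z_jz_k=z_{\max(j,k)},\qquad z_js=sz_{j+|s|},\qquad e_{i+1}x=xe_i,\qquad e_ix^n=x^n\quad(n\geq i).
\end{equation}
The function $\lambda([k,l],n)=n-k$ satisfies $\lambda(z_j)=j$ and
\begin{equation}\label{eq:lambda}
\lambda(st)=\max(\lambda(s)+|t|,\lambda(t)).
\end{equation}

We shall apply Proposition~\ref{prop:core} to an infinite semilattice. The next lemma controls the infinitely many relations that result.

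\begin{Lem}\label{lem:collapse}
Let $a$ be an element of a finitely presented $\FA(\{x\})$-act $A$, and let $J=\{j:az_j=az_{j+1}\}$. Some finite subset of $\ann(a)$ generates a right congruence containing $(z_j,z_{j+1})$ for every $j\in J$.
\end{Lem}

\begin{proof}
We may assume that $J$ is infinite. Take a short presentation of $A$ with $a$ in its generating set $P$, and let $D$ bound $\lambda(g)$ for all its relations $p\cdot g=q$. For $j\in J$ there is a path from $(a,z_j)$ to $(a,z_{j+1})$ in the graph of the presentation. Consider the first edge on which the value of $\lambda$ changes, and let its ends be $(p,gt)$ and $(q,t)$. One of $\lambda(gt)$ and $\lambda(t)$ equals $j$, so \eqref{eq:lambda} gives $j\leq\lambda(gt)=\lambda(g)+|t|$. Thus
\begin{equation}\label{eq:long}
az_j=qt\quad\text{for some $q\in P$ and $t\in S$ with $|t|\geq j-D$.}
\end{equation}

For $b,c\in A$ write $b\approx c$ if $bz_k=cz_k$ for some $k$. By \eqref{eq:rules} this is a congruence on $A$, and $bz_k\approx b$ for all $b$ and $k$. By \eqref{eq:long} there is a single $q\in P$ such that, for infinitely many $n$, we have $a\approx qx^ne_i$ with $i$ depending on $n$. Take two such values $n$ and $n+d$, where $d>0$, and multiply by a large power of $x$. We find that $qx^m\approx qx^{m+d}$ for all sufficiently large $m$.

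Choose such a large $m$ for which $a\approx qx^me_i$ for some $i$. Let $r\geq i$ be a positive multiple of $d$, and put $s=x^re_i$. Then
\[
as\approx qx^me_ix^re_i=qx^{m+r}e_i\approx qx^me_i\approx a.
\]
Hence $(sz_l,z_l)\in\ann(a)$ for some $l$.

Let $\sigma$ be a right congruence containing $(sz_l,z_l)$. For $j\geq l$, multiplication by $z_{j+r}$ gives $z_{j+r}\mathrel\sigma sz_{j+r}=z_js$. So if $j\geq l$ and $z_j\mathrel\sigma z_{j+1}$, then $z_{j+r}\mathrel\sigma z_{j+r+1}$. It therefore suffices to take $(sz_l,z_l)$ together with the pairs $(z_j,z_{j+1})$ for which $j\in J$ and either $j<l$, or $j$ is the least element of $J\cap[l,\infty)$ in its residue class modulo $r$.
\end{proof}

\begin{Prop}\label{prop:fa1}
The monoid $\FA(\{x\})$ is right coherent.
\end{Prop}

\begin{proof}
Let $A'$ be a finitely generated subact of a finitely presented act $A$. Put
\[
F=\{e_iz_j:0\leq i\leq D,\ j\in\N\},\qquad B=xF,
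\]
where $D$ is so large that $A$ has a short presentation over $F\cup B$ whose generating set $P$ includes generators of $A'$. By \eqref{eq:rules}, $FB\subseteq B$. If $xs=xt$, then $z_1s=z_1t$, and as $xz_1=x$ we obtain $x\otimes s=x\otimes t$ in $B\otimes_FS$. So $B$ is an $F$-code. By Proposition~\ref{prop:core}, the natural morphism $\Pres(C')\to A'$ is an isomorphism, where $C'=PF\cap A'$.

The set $PF$ is the union of the finitely many sequences $(pe_iz_j)_{j\in\N}$. From each sequence that meets $A'$, take the first term lying in $A'$. This gives a finite set $Q$ with $C'=\{qz_j:q\in Q,\ j\in\N\}$.

In the free act on $Q$, let $U$ be the finite set of elements $qe_i$ and $qxe_i$, where $q\in Q$ and $i\leq D$. Let $\widetilde A$ be the act with generators $Q$, subject to all those relations
\begin{equation}\label{eq:uv}
uz_j=vz_k\qquad(u,v\in U,\ j,k\in\N)
\end{equation}
that hold in $A$. Every element of $F\cup B$ has the form $e_iz_j$ or $xe_iz_j$ with $i\leq D$. Hence $[qz_j]\mapsto qz_j$ is well defined and respects (T1) and (T2), giving a surjection $\Pres(C')\to\widetilde A$. Its composite with $\widetilde A\to A'$ is the natural isomorphism, so $\widetilde A\cong A'$.

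It remains to derive the relations \eqref{eq:uv} from finitely many relations on $Q$ that hold in $A$. Suppose that $uz_j=vz_k$ holds, with $j\leq k$. Multiplying by $z_l$, where $j\leq l\leq k$, shows that $uz_l=vz_k$ holds. Thus the relation follows from the valid relations
\[
uz_l=uz_{l+1}\quad(j\leq l<k)\qquad\text{and}\qquad uz_m=vz_m,
\]
where $m\leq k$ is least such that $uz_m=vz_m$ holds. There is at most one relation of the second kind for each pair $u,v$. For each $u$, Lemma~\ref{lem:collapse} derives all those of the first kind from finitely many valid relations $us=ut$.
\end{proof}

We turn to $S=\FE(\{x\})$. Fix $D\geq1$, let $E=E_{\{x\},D}$, and let $T$ be the submonoid generated by $E\cup\{x\}$. Its elements are those represented by trees in which every vertex is within distance $D$ of the trunk. It has finitely many elements of each length.

For $t\in S$ and $0\leq h\leq|t|$, take a tree for $t$, retain only the vertices within distance $D$ of $\{v_0,\ldots,v_{|t|-h}\}$, and move the end to $v_{|t|-h}$. Morphisms restrict to these subtrees, so we obtain a well defined element $\kappa_h(t)\in T$. Directly from the definition,
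\begin{equation}\label{eq:kappa}
|\kappa_h(t)|=|t|-h,\qquad\kappa_h(ut)=u\kappa_h(t)\quad(u\in T,\ h\leq|t|).
\end{equation}
The element $\pi(t)=\kappa_{|t|}(t)$ lies in $E$ and satisfies $\pi(t)t=t$.

\begin{Lem}\label{lem:absorb}
Let $u\in\FE(\{x\})$ be represented by a tree whose vertices all lie within distance $k$ of the trunk. If $|s|,|t|\geq k$, then $sut=sx^{|u|}t$.
\end{Lem}

\begin{proof}
In the product of the trees for $s$, $u$ and $t$, give each vertex an integer level, so that the start has level $0$ and the level rises by one along each edge. The vertices of the middle factor have levels between $0$ and $|sut|$. Sending each of them to the trunk vertex of the same level, and fixing all other vertices, retracts the product onto a tree for $sx^{|u|}t$.
\end{proof}

\begin{Lem}\label{lem:deep}
Let $P$ be a finite subset and $c$ an element of an act over $S=\FE(\{x\})$. Suppose that $c\in Pw$ for elements $w\in T$ of arbitrarily large length. Then $c\in cuS$ for every $u\in S$.
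\end{Lem}

\begin{proof}
By Lemma~\ref{lem:absorb}, any $w\in T$ with $|w|\geq2D$ equals $sx^nt$ for some $s,t\in T$ of length $D$. So there are fixed $p\in P$ and $s,t\in T$ of length $D$ such that $c=psx^nt$ for infinitely many $n$. Put $a=ps$, and let $n$ and $n+d$ be two such values, with $d>0$. Lemma~\ref{lem:absorb} gives
\[
ax^{n+2D}=cx^D=ax^{n+d+2D}.
\]
Choose $m\geq n+2D$ with $c=ax^mt$. Then $ax^{m+rd}=ax^m$ for all $r\in\N$. Given $u\in S$, take $r$ and $j$ large, with $|tu|+j$ divisible by $d$. By Lemma~\ref{lem:absorb} once more,
\[
cux^jt=ax^{m+rd}(tu)x^jt=ax^{m+rd+|tu|+j}t=ax^mt=c.\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:fe1}
The monoid $\FE(\{x\})$ is right coherent.
\end{Prop}

\begin{proof}
Let $A'$ be a finitely generated subact of a finitely presented act $A$. For suitable $D$ there is a short presentation of $A$ over $E\cup\{x\}$ whose generating set $P$ includes generators of $A'$. Enlarging it, we may assume that $PE=P$, and that the relations are all the equalities $p\cdot g=q$ true in $A$ with $p,q\in P$ and $g\in E\cup\{x\}$.

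Call $c\in P$ \emph{deep} if it satisfies the hypothesis of Lemma~\ref{lem:deep}. For deep $c$, the subact $cS$ is either contained in $A'$ or disjoint from it. The subact generated by $A'$ and the deep elements is therefore the disjoint union of $A'$ and another subact. If this union is finitely presented, then so is $A'$, since no relation can involve generators from both parts. So we may assume that $A'$ contains all the deep elements. Put $Q=P\cap A'$. Then $A'=QS$, and there is $N\geq1$ such that
\begin{equation}\label{eq:N}
p\in P,\quad w\in T,\quad pw\in P\setminus Q\quad\Longrightarrow\quad|w|<N.
\end{equation}

In the graph of the presentation, let the \emph{height} of $(p,t)$ be $|t|$. Adjacent vertices differ in height by at most one. Call $(p,t)$ \emph{good} if $p\pi(t)\in Q$, and \emph{bad} otherwise. The vertices of $Q\times S$ are good. Since $\pi(t)t=t$, a good vertex $(p,t)$ is equal or adjacent to the vertex $(p\pi(t),t)$ of $Q\times S$, which has the same height.

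We claim that on a path of bad vertices, any two heights differ by less than $N$. Let $(p,t)$ be a vertex of least height $h$ on the path, and let $(p',t')$ be any other. By \eqref{eq:kappa}, applying $\kappa_h$ to all second coordinates produces another path. Hence
\[
p'\kappa_h(t')=p\pi(t)\in P\setminus Q,
\]
and \eqref{eq:N} gives $|t'|-h<N$, as claimed.

Put $M=N+1$, and call a path \emph{narrow} if its ends lie in $Q\times S$ and any two heights on it differ by at most $M$. Take any path with ends in $Q\times S$ and cut it at its good vertices. Extend each piece at both ends by passing from $(p,t)$ to $(p\pi(t),t)$. By the claim the resulting paths are narrow, and consecutive ones share an end. It follows that $A'$ is presented on $Q$ by the relations $qs=q's'$ for which $(q,s)$ and $(q',s')$ are the ends of a narrow path.

Let $\widehat A$ be the act with generators $p^{(i)}$, for $p\in P$ and $0\leq i\leq M$, and with a relation $p^{(i)}\cdot g=q^{(i+|g|)}$ whenever $p\cdot g=q$ is a relation of $A$ and $i+|g|\leq M$. It is finitely presented, it is graded by $\deg(p^{(i)}t)=i+|t|$, and erasing superscripts defines a morphism $\widehat A\to A$. By Theorem~\ref{thm:graded}, the subact generated by the $q^{(i)}$ with $q\in Q$ has a finite set $\widehat H$ of defining relations on these generators. Erasing superscripts in $\widehat H$ gives a finite set $H$ of relations on $Q$ that hold in $A'$.

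Finally, consider a narrow path from $(q,s)$ to $(q',s')$, with greatest height $m$. The map $(p,t)\mapsto p^{(m-|t|)}t\in\widehat A$ is defined on its vertices and takes equal values at the ends of each of its edges. Hence $q^{(m-|s|)}s=(q')^{(m-|s'|)}s'$ holds in $\widehat A$, and so is a consequence of $\widehat H$. Erasing superscripts shows that $qs=q's'$ is a consequence of $H$. Thus $H$ is a finite set of defining relations for $A'$.
\end{proof}

\begin{Thm}\label{thm:mono}
If $|\Omega|=1$, then $\FA(\Omega)$, $\FE(\Omega)$, $\FLA(\Omega)$, $\FLH(\Omega)$ and $\FLE(\Omega)$ are both left and right coherent.
\end{Thm}

\begin{proof}
For the first two, combine Propositions~\ref{prop:fa1} and~\ref{prop:fe1} with the anti-automorphisms.

By \cite[Section 6]{gh} and its dual, the image of a coherent monoid under an idempotent endomorphism is coherent. The map $([k,l],n)\mapsto([0,l],n)$ is such an endomorphism of $\FA(\Omega)$, with image $\FLA(\Omega)$. Passing from a tree to the subtree reachable from its start respects products and morphisms, and so gives such an endomorphism of $\FE(\Omega)$, with image $\FLE(\Omega)$.

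Lastly, in rank one a left tree with empty trunk retracts onto a longest path from its start. Hence $\FLE(\Omega)$ satisfies \eqref{eq:h} and coincides with $\FLH(\Omega)$, as is noted in \cite{heath}.
\end{proof}

\section{The negative results}\label{sec:negative}

The first proposition of this section is due to Gould and Hartmann \cite{gh} for $\FLA(\Omega)$ and $\FA(\Omega)$, and to Gould and Johnson \cite{gj} for $\FLE(\Omega)$ and $\FE(\Omega)$. We claim no novelty for it, but include a proof, based on the congruence used in \cite{gh}, that also covers $\FLH(\Omega)$.

\begin{Lem}\label{lem:least}
Let $S$ be a monoid with an additive length function $S\to\N$ whose elements of length $0$ form a semilattice. Let $\tau$ be a finitely generated right or left congruence, and suppose that the $\tau$-class $Z$ of $1$ consists of elements of length $0$. Then some $g\in Z$ satisfies $gf=g$ for all $f\in Z$.
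\end{Lem}

\begin{proof}
By duality we may take $\tau$ to be the right congruence generated by a finite symmetric set $H$. Then $Z$ is a submonoid. If $ct\in Z$, then $c$ and $t$ have length $0$ and $c\mathrel\tau ctc=ct$, so $c\in Z$. Let $g$ be the product of those components of pairs in $H$ that lie in $Z$. For $f\in Z$ there is a sequence
\[
1=c_1t_1,\ d_1t_1=c_2t_2,\ \ldots,\ d_nt_n=f
\]
with $(c_i,d_i)\in H$. All the $c_i$ and $d_i$ lie in $Z$, so $gc_it_i=gt_i=gd_it_i$ for each $i$. Hence $g=gf$.
\end{proof}

\begin{Prop}\label{prop:neg}
If $|\Omega|\geq2$, then none of $\FLA(\Omega)$, $\FLH(\Omega)$, $\FLE(\Omega)$, $\FA(\Omega)$ and $\FE(\Omega)$ is left coherent.
\end{Prop}

\begin{proof}
Let $x,y$ be distinct letters, let $\rho$ be the left congruence generated by $(1,x)$, and put $\tau=\{(u,v):uy\mathrel\rho vy\}$. Every element $\rho$-related to $y$ has trunk label $yx^m$ for some $m$, so $u\mathrel\tau1$ forces $|u|=0$. For $f_n=(yx^n)^+$ we have $f_ny\mathrel\rho f_nyx^n=yx^n\mathrel\rho y$, so $f_n\mathrel\tau1$.

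Left coherency would make $\tau$ finitely generated, and Lemma~\ref{lem:least} would give an idempotent $g$ with $gf_n=g$ for all $n$. The first coordinate of the image of $g$ in $\FA(\Omega)$ would then contain every $yx^n$, although it is finite.
\end{proof}

The same lemma shows that Corollary~\ref{cor:reg} fails at the next level of the Chomsky hierarchy. Define $\mathcal S^{\rm cf}(\Omega)$ in the same way as $\mathcal S^{\rm reg}(\Omega)$, but with context-free languages.

\begin{Prop}
If $\Omega$ is finite and $|\Omega|\geq2$, then $\mathcal S^{\rm cf}(\Omega)$ is not right coherent.
\end{Prop}

\begin{proof}
Let $e=(\{x^ny^{n+1}:n\in\N\},\epsilon)$, and let $\rho$ be the right congruence generated by $(1,x)$ and $(1,e)$. Let $Y$ be the set of elements $(L,x^my)$, for $m\in\N$, such that $L\cap x^my\Omega^*$ is finite. The conditions $t\in Y$, $xt\in Y$ and $et\in Y$ are equivalent, so $Y$ contains the $\rho$-class of $y$. Hence every element of the $\ann(y\rho)$-class of $1$ has the form $(K,\epsilon)$ with $K$ finite. This class contains $f_n=(\{y^n\},\epsilon)$ for every $n$, because
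\[
yf_n\mathrel\rho ex^nyf_n=ex^ny\mathrel\rho y.
\]
By Lemma~\ref{lem:least}, $\ann(y\rho)$ is not finitely generated.
\end{proof}

We can now state the classification.

\begin{Thm}\label{thm:final}
Let $\Omega$ be a non-empty set.
\begin{enumerate}
\item The monoids $\FLA(\Omega)$, $\FLH(\Omega)$ and $\FLE(\Omega)$ are right coherent. Each is left coherent if and only if $|\Omega|=1$.
\item The monoids $\FA(\Omega)$ and $\FE(\Omega)$ are weakly coherent. For each of them, right coherency and left coherency are both equivalent to $|\Omega|=1$.
\end{enumerate}
\end{Thm}

\begin{proof}
Combine Theorems~\ref{thm:left} and~\ref{thm:mono}, Corollary~\ref{cor:weak} and Proposition~\ref{prop:neg}, using the anti-automorphisms of $\FA(\Omega)$ and $\FE(\Omega)$ for (2).
\end{proof}

\end{document}
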